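# Self organization in a minority game: exact oscillating states and an arcsine law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minority game with probabilistic strategies is solved, for many agents, in states where the winning side changes periodically. For equal prize and fine, and for every threshold and mutation range, an open set of initial conditions locks into period four for a time of order $N/\ln N$. The distribution of strategies then converges to $H/\sqrt{p(1-p)}$, with $H$ determined exactly. For small mutations this is the arcsine law. A smaller prize with uniform mutations gives a state of period two that lasts exponentially long. In both states the probabilistic approximation of Burgos and Ceva becomes exact.

The minority game of Challet and Zhang [1] asks how a population can organize when its members interact only through a collective outcome. In every round an odd number $N$ of agents pick one of two sides, and those on the less crowded side win.

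We study the evolutionary version of Johnson *et al.* [2]. Each agent follows a common prediction, read from a memory of past rounds, with probability $p$ (its strategy). It does the opposite with probability $q=1-p$. Winners receive $G$ points and losers give up one. An agent whose account drops below $d\le0$ *mutates*: the account returns to zero, and $p$ is displaced by a uniform amount in $(-R/2,R/2)$, with reflection at 0 and 1. We take $0<R\le2$; the value $R=2$ is a uniform redraw. The *standard start* has uniform strategies and empty accounts.

Simulations with $G=1$ give a distribution $P(p)$ peaked at both extremes [2]. Burgos and Ceva [3] found numerically that $P$ is unchanged when the memory is removed. They also reproduced it with a *probabilistic formulation*, in which agents win independently, each with its exact probability $\lambda_i(p_1,\dots,p_N)$ of being in the minority. They noted that $P$ resembles the last-visit law of a random walk, which is the arcsine law, and proposed an analytic treatment as the next step.

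Lo, Hui and Johnson [4] then gave a mean field theory, solved by numerical iteration. Hod and Nakar [5] found that for $G<1$ the agents can instead gather near $p=1/2$, and related this to oscillations in time. The role of the mutation rule was discussed in [6]. Hod [7] modeled an account as a walk with prescribed oscillating probabilities, and Chen, Wang and Yuan [8] located the crossover with a three-group model. These treatments rest on simulations, closure assumptions or reduced models. We know of no proved formula for $P$ at fixed $d$ and $R$ in a large game.

In this work we prove such formulas. We use the picture of [7], but show that the population itself sustains the oscillation. The main result concerns $G=1$, and turns the resemblance noticed in [3] into a limit theorem. It holds for an open set of prepared initial conditions and for times up to order $N/\ln N$. We make no claim about the standard start at $G=1$, or about the regime $t\gg N$ of the published simulations.

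Put $x=2p-1$ and $\theta=pq$. Let $\sigma_i=+1$ if agent $i$ follows the prediction, and $\sigma_i=-1$ otherwise. Given the past, the $\sigma_i$ are independent with means $x_i$, and agent $i$ loses exactly when $\sigma_i=\operatorname{sgn}\sum_j\sigma_j$. The prediction does not enter, so memory is exactly irrelevant, as is implicit in [4]. Mutations on $[-1,1]$ have the symmetric kernel

$$K(x,y)=\frac{1}{2R}\left[\mathbf 1_{|x-y|<R}+\mathbf 1_{|x+y|>2-R}\right].\tag{1}$$

Let $D=\lfloor|d|\rfloor+1$. For $G=1$ we write $s$ for the account plus $D$. A *life* starts at $s=D$ and ends with a mutation at $s=0$. Define $k=\lfloor D/2\rfloor$ and

$$a=\sqrt{\frac{2}{1+x^2}}\in[1,\sqrt2],\qquad \zeta=\frac{1-a}{1+a}\in(-0.18,\,0].\tag{2}$$

Let $u(x),v(x)$ be the unique bounded solution of

$$\begin{aligned}
D\text{ even:}\quad&u=ax+\zeta^k(Ku-ax),&&v=0,\\
D\text{ odd:}\quad&u=ax+\zeta^k(a-1)Kv,&&v=\zeta^k\,\frac{ax-Ku}{1+a}.
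\end{aligned}\tag{3}$$

With $c_D=1$ for even $D$ and $c_D=1/2$ for odd $D$, set

$$H(x)=D-c_D\,x\,(u-Ku).\tag{4}$$

We call an initial density $\mu(x,s)$ *admissible* if it is bounded and supported on $s\le B$ for some $B$. For even $D$ we also require $s+t$ to be odd, where $t$ is the starting time (normally 0).

**Theorem 1.** *Let $G=1$, $d\le0$ and $0<R\le2$. There are constants $B$ and $c>0$, and a nonempty set $\mathcal U$ of admissible densities, open in the supremum norm among those supported on $s\le B$, with the following properties. Let the agents start independently from $\mu\in\mathcal U$.*

*(a) Except with probability $Te^{-cN/T}$, the majority repeats the pattern $+,-,-,+$ for $T$ rounds, and the agents coincide with $N$ independent copies of one process. The probabilistic formulation coincides with the same copies, except with probability $NTe^{-cN/T}$.*

*(b) The mutation rate of that process decays as $t^{-1/2}$. Its strategy density converges in $L^1$ to*

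$$P(p)=\text{const}\times\frac{H(2p-1)}{\sqrt{p(1-p)}}.\tag{5}$$

*(c) $|H-D|\le c_D\min(1,\,1.1R)$.*

Thus the histogram of the game converges in probability to (5) when $t\to\infty$ with $t\le cN/(3\ln N)$. By (c), $H\ge1/2$, so $P$ diverges at both extremes for every $d$ and $R$. As $R\to0$ or $d\to-\infty$, it tends to the arcsine law $1/[\pi\sqrt{p(1-p)}]$. For the values $d=-4$, $R=0.2$ used in [3], the two laws differ by less than 5% at every $p$. For $R=2$ the kernel annihilates odd functions, and

$$H=D-\tfrac12ax^2\quad(D\text{ odd}),\qquad H=D-ax^2\,(1-\zeta^{D/2})\quad(D\text{ even}).\tag{6}$$

The proof starts from a single *driven agent*. It obeys the usual rules, except that it loses in round $t$ when its choice equals a prescribed sign $e_t$. Let $m_t$ be its mean value of $x$ after round $t$. Suppose that

$$e_{t+1}m_t\ge\gamma_t>0\qquad(0\le t<T).\tag{7}$$

Among $N$ independent driven agents, Hoeffding's inequality [9] bounds the probability that the majority differs from $e_{t+1}$ by $e^{-N\gamma_t^2/2}$. Run the game with the same random numbers. The two systems agree until such a difference occurs, so they agree for $T$ rounds except with probability $\sum_{t<T}e^{-N\gamma_t^2/2}$.

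Moreover, $|\lambda_i-(1-e_{t+1}x_i)/2|$ is at most the conditional probability of that difference, given the strategies. Coupling the $N$ payoffs one by one gives the same conclusion for the probabilistic formulation, with an extra factor $N$. Part (a) therefore follows once (7) holds with $\gamma_t=\gamma/\sqrt{t+1}$.

For $G=1$ we choose

$$Z_t=\sin(\pi t/2),\qquad e_t=Z_t-Z_{t-1}.$$

For odd $t$, $Z_t=e_t=e_{t-1}=-e_{t+1}$. For even $t$, $Z_t=0$ and $e_t=e_{t+1}=-e_{t-1}$. The driven process is invariant under the *mirror symmetry* $(t,x)\to(t+2,-x)$. For even $D$ all mutations occur at odd times, and for odd $D$ their times alternate in parity. Below, $C$ denotes constants depending only on $d$, $R$, $B$ and the bound on the initial density.

Let us first examine Eq. (3). Its right side is a contraction in the supremum norm, with constant at most $1/2$, and it preserves oddness. By (1), $K(x,y)\ge K(x,-y)$ for $x,y>0$. Hence $K$ preserves inequalities between odd functions on $x>0$. The mean displacement in a mutation is $-\kappa(x)$, where

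$$\kappa=x-Kx=\frac{(R-1+x)_+^2-(R-1-x)_+^2}{2R}.$$

This function is odd, nonnegative for $x>0$, and positive near $x=1$. In particular $0\le Kx\le x$ for $x>0$. We claim that the contraction preserves the conditions

$$0.8\,x\le u\le2x,\qquad|v|\le0.6\,x\qquad(x>0).\tag{8}$$

Indeed, they give $|Ku-ax|\le ax$ and $|Kv|\le0.6x$. For even $D$ the new $u/x$ lies in $[0.82a,1.18a]$. For odd $D$ it lies within $0.6(a-1)$ of $a$, and the new $|v|/x$ is at most $a/(1+a)<0.6$. The solution therefore satisfies (8), and

$$\int\kappa\,(u\pm v)\,dx>0.\tag{9}$$

Consider now one life, with $|x|<1$ and duration $\ell$. We need three facts about it. The first is that, from any time and any $s\le B$,

$$\operatorname{Prob}(\ell=n)\le C\theta^{-1/2}n^{-3/2}.\tag{10}$$

Two rounds of opposite signs change $s/2$ by a *lazy step*, equal to $\pm1$ with probability $\theta$ each, and to 0 otherwise. Any four consecutive rounds make two such steps, so $\ell$ is finite by recurrence.

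For $n<8$, (10) is trivial. For $n\ge8$ put $j=\lfloor n/4\rfloor-1$. If $\ell=n$, the lazy walk started at $\lceil s/2\rceil+1$ stays positive for $2j$ steps and ends at a height of at most 5. The probability of going from $y$ to $y'$ in this way is

$$\frac2\pi\int_0^\pi\left(1-4\theta\sin^2\tfrac\phi2\right)^{2j}\sin y\phi\,\sin y'\phi\;d\phi\le Cyy'(\theta j)^{-3/2}.$$

In addition, the last four rounds must lower $s$. This event is independent of the first $4j$ rounds and has probability at most $2\theta$. This proves (10).

The second fact is the mean sign of the round in which a life ends. For a life beginning at time $\tau$, with $\chi=e_\tau$,

$$\langle e_{\tau+\ell}\rangle=\begin{cases}ax+\zeta^k(\chi-ax),&D\text{ even},\ \tau\text{ odd},\\ ax+\zeta^k(a-1)\chi,&D\text{ odd},\ \tau\text{ even},\\ \zeta^k(ax-\chi)/(1+a),&D\text{ odd},\ \tau\text{ odd}.\end{cases}\tag{11}$$

To see this, note that (2) implies

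$$(p+q\zeta)(q+p\zeta)=-\zeta,\qquad1+ax=\frac{2(p+q\zeta)}{1+\zeta},\qquad1-ax=\frac{2(q+p\zeta)}{1+\zeta}.$$

From an odd time, the next two rounds have equal signs. They multiply the mean of $\zeta^{s/2}$ by $(q+p\zeta)^2/\zeta$ if $e_t=+1$, and by $(p+q\zeta)^2/\zeta$ if $e_t=-1$. So, if $s$ is even at odd times, $\zeta^{s/2}(e_t-ax)$ is a bounded martingale along those times.

From an even time, the next two rounds make a lazy step, which multiplies the mean of $\zeta^{s/2}$ by $-1$. So, if $s$ is even at even times, $\zeta^{s/2}e_t$ is a bounded martingale along those times.

Optional stopping gives the first line of (11). For odd $D$, the first round leads to $s/2=k+1$ with probability $(1-e_{\tau+1}x)/2$, and to $s/2=k$ otherwise. Averaging the appropriate martingale over these two outcomes gives the other two lines.

The third fact is the tail of the lifetime:

$$\lim_{n\to\infty}\sqrt n\,\operatorname{Prob}(\ell>n)=\frac{D-x\langle Z_{\tau+\ell}-Z_\tau\rangle}{\sqrt{2\pi\theta}}.\tag{12}$$

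For $y>0$, the mean of $e^{-y(s_t-s_{t-1})}$ is $\cosh y+e_tx\sinh y=e^{\alpha+e_t\xi}$, where

$$\alpha=\tfrac12\ln(1+4\theta\sinh^2y),\qquad\xi=\operatorname{artanh}(x\tanh y).$$

Thus $\exp(-ys_t-\alpha t-\xi Z_t)$ is a martingale, bounded until the life ends, and

$$\big\langle e^{-\alpha\ell-\xi(Z_{\tau+\ell}-Z_\tau)}\big\rangle=e^{-yD}.$$

As $y\to0$ we have $\alpha\sim2\theta y^2$ and $\xi=xy+o(y)$. Hence $1-\langle e^{-\alpha\ell}\rangle=y\,[D-x\langle Z_{\tau+\ell}-Z_\tau\rangle]+o(y)$, and Karamata's theorem [10] gives (12).

We next join successive lives, using the splitting method of [11]. On $J=[-R/2,R/2]$ we have $K\ge1/(2R)$. A mutation from $x\in J$ can therefore be realized by tossing a fair coin and, on heads, drawing the new strategy uniformly from $J$. When this happens at an odd time we call it a *restart*. By mirror symmetry, the intervals $W$ between restarts are independent and identically distributed. They are even, and $W/2$ is aperiodic, because a life can last any of $D,D+2,\dots$ rounds.

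From any $x$, the chain $K$ reaches $J$ within a bounded number of steps with probability bounded below. Once there, it remains with probability at least $1/2$ per step. So the number $\nu$ of lives up to the first restart has an exponential tail. For the same reason, the only invariant densities of $K^2$ are the constants.

For every admissible start,

$$\operatorname{Prob}(\text{a mutation at time }n,\text{ with no restart before }n)\le Cn^{-3/2}.\tag{13}$$

To prove this, condition on the initial $s$, the successive strategies and the coins, which together determine $\nu$. If the $j$th mutation occurs at time $n$, one of the first $j$ lives lasts at least $n/j$ rounds. Given the time modulo 4 at which that life ends, the later lifetimes are independent of it. Summing over these four values and using (10), we bound the conditional probability by $C(j/n)^{3/2}\sum_{i\le j}\theta_i^{-1/2}$.

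Each strategy has a bounded density, so $\langle\theta_i^{-3/4}\rangle\le C$. Hölder's inequality gives $\langle\theta_i^{-1/2}\mathbf 1_{\nu\ge j}\rangle\le C\operatorname{Prob}(\nu\ge j)^{1/3}$. The sum over $j$ converges, and (13) follows.

In particular $\operatorname{Prob}(W=n)\le Cn^{-3/2}$. Since $K$ is bounded, lives that begin $l$ rounds after a restart, and before the next one, have a density in $x$ of at most $C(l+1)^{-3/2}$. Decompose the event $W>n$ according to the life in progress. Equations (10) and (12), with the convolution rules of note [12], show that $\sqrt n\operatorname{Prob}(W>n)$ has a finite limit. The limit is positive, because the first life already contributes a positive amount near $x=0$.

Doney's renewal theorem [13] now applies. The time of the first restart obeys (13), so the probability of a restart at an odd time $t$ is asymptotic to a positive multiple of $t^{-1/2}$.

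Let $\Phi_t(x)$ be the density of mutations in round $t$, as a function of the old strategy. Decomposing according to the last restart before $t$, and using (13) and [12], we obtain

$$\sqrt t\,\Phi_t\longrightarrow\Delta_i\quad\text{in }L^1,\qquad t\equiv i\pmod4,\tag{14}$$

where the $\Delta_i$ are nonnegative and not all zero.

New lives begin with density $K\Phi_\tau$. By (10) and [12] we may pass to the limit in the equation relating their beginnings to their ends. This gives

$$\Delta_i(x)=\sum_{i'}(K\Delta_{i'})(x)\,\operatorname{Prob}(\tau+\ell\equiv i\mid x,\ \tau\equiv i').\tag{15}$$

It follows that $\Delta_1+\Delta_3$ is invariant under $K^2$, so it equals a constant $2b>0$. For odd $D$ also $\Delta_0+\Delta_2=2b$, and for even $D$ both terms vanish. Write $\Delta_i=b(1+e_iu)$ for odd $i$ and, when $D$ is odd, $\Delta_i=b(1+e_iv)$ for even $i$. Then $|u|,|v|\le1$. Multiply (15) by $e_i$, sum over each parity, and insert (11). The result is exactly Eq. (3).

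The strategy density at time $t$ is

$$\sum_{\tau\le t}(K\Phi_\tau)(x)\operatorname{Prob}(\ell>t-\tau\mid x,\tau),$$

plus a term $O(\theta^{-1/2}t^{-1/2})$ from the initial life. It is bounded by $C\theta^{-1/2}$, which is integrable. By (12), (14), (15) and [12], it converges pointwise, and hence in $L^1$, to

$$\frac{\pi}{4\sqrt{2\pi\theta}}\sum_i\Big[D\,K\Delta_i-xZ_i\,(\Delta_i-K\Delta_i)\Big]=\frac{\pi b\,H(x)}{2c_D\sqrt{2\pi\theta}}.$$

This proves (b) for a driven agent with any admissible start.

For (c), both $u$ and $Ku$ lie in $[0,1]$ when $x>0$, so $|u-Ku|\le1$. Also, the function $ax$ has slope at most $\sqrt2$, so $|K(ax)-ax|\le R/\sqrt2$. With $\delta=\sup|u-ax|$, Eq. (3) gives $\delta\le0.21(\delta+R/\sqrt2)$ for either parity of $D$. Hence $\delta\le0.19R$, and $|u-Ku|\le2\delta+R/\sqrt2\le1.1R$.

It remains to show that the population produces the signs we prescribed. Start a driven agent at time 1, with a uniform strategy and $s=D$. Mix it, with equal weights, with a copy started at time 3. By mirror symmetry the mixture has mean strategy $\tilde m_t=(m_t-m_{t-2})/2$. Since $m_t-m_{t-1}=-\int\kappa\,\Phi_t\,dx$, Eq. (14) yields

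$$\sqrt t\;e_{t+1}\tilde m_t\longrightarrow\frac b2\int\kappa\,(u\pm v)\,dx,\tag{16}$$

with the upper sign for odd $t$ and the lower sign for even $t$. Both limits are positive by (9).

Take a large multiple $t_0$ of 4, and let $\mu^*$ be the law of the mixture at time $t_0$. It is admissible, with $B=D+t_0$. Used as an initial condition, it satisfies (7) for all $t$, with $\gamma_t=2\gamma/\sqrt{t+1}$ for some $\gamma>0$. The preparation time $t_0$ does not depend on $N$.

Stability rests on the following bound, valid for every admissible start:

$$|m_t|\le C/\sqrt{t+1}.\tag{17}$$

Let $V_j$ be the mean strategy $2j$ rounds after a restart at time 1, and let $F_i=\operatorname{Prob}(W=2i)$. Mirror symmetry and (13) give

$$V_j=\sum_{i\le j}(-1)^iF_iV_{j-i}+O(j^{-1/2}),$$

while (14) gives $V_j-V_{j-1}=O(j^{-1/2})$.

Fix $I$, take $j>I$, and put $\Lambda_j=\max_{i\le j}\sqrt{i+1}\,|V_i|$. In the terms with $i\le I$, replacing $V_{j-i}$ by $V_j$ costs at most $C_I/\sqrt{j+1}$, where $C_I$ depends on $I$. Because $F_i\le Ci^{-3/2}$, the other terms total at most $CI^{-1/2}\Lambda_j/\sqrt{j+1}$. Finally, $1-\sum_{i\le I}(-1)^iF_i\ge\omega$, where $\omega=\sum_{i\text{ odd}}F_i>0$. Therefore

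$$\omega\sqrt{j+1}\,|V_j|\le C_I+CI^{-1/2}\Lambda_j.$$

Choosing $I$ with $CI^{-1/2}\le\omega/2$ shows that $\Lambda_j$ is bounded. The intermediate rounds follow from $m_t-m_{t-1}=O(t^{-1/2})$. A general start follows by decomposing at the first restart and using (13) and [12]. This proves (17).

If $\sup|\mu-\mu^*|\le\eta$, then $\mu-\mu^*$ is at most $C\eta$ times a difference of two uniformly bounded admissible densities. By linearity and (17), the change in $m_t$ is at most $C\eta/\sqrt{t+1}$. For small $\eta$, (7) thus survives with $\gamma_t=\gamma/\sqrt{t+1}$. This defines $\mathcal U$ and completes the proof of Theorem 1.

The factor $\theta^{-1/2}$ in (5) now has a simple meaning. The oscillation has no net effect on an account, which diffuses with variance $4pq$ per round. Agents near the extremes diffuse slowly, and so take longer to return to the threshold.

A smaller prize gives a different state. Take now $e_t=(-1)^{t+1}$. Let $S_j(x)$ be the probability that a life beginning before a $+$ round lasts more than $j$ rounds, and let $L(x)=\sum_{j\ge0}S_j(x)$.

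**Theorem 2.** *Let $0\le G<1$, $d\le0$ and $R=2$. There are a law $\mu^*$ and a constant $g>0$ with the following property. For independent agents starting from any law within total variation norm $g/2$ of $\mu^*$, the majority alternates for $T$ rounds, except with probability $Te^{-Ng^2/8}$. During that time the agents coincide with independent driven agents, whose time-averaged density tends to*

$$P(p)\propto L(x)+L(-x).\tag{18}$$

*The same holds for the probabilistic formulation, with an extra factor $N$ in the error. For $G=0$,*

$$P(p)\propto4D-x^2\left[1-\left(\frac{-\theta}{1-\theta}\right)^{D}\right].\tag{19}$$

*For $d=0$, $P(p)\to6p(1-p)$ as $G\uparrow1$. If $d=0$ and $G<1/3$, the game also alternates and has the limit (18) from the standard start, with a random first sign and error at most $2Te^{-N/1800}$.*

Both explicit laws have their maximum at $p=1/2$. They give exact instances of the clustering reported in [5].

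To prove the theorem, note that each pair of rounds lowers the mean account by $1-G$. Lifetimes therefore have exponential tails, uniformly in $x$. Averaged over the uniform redraw, they are independent and identically distributed, with some mean $1/b$.

Let $\mu^*$ be the periodic law in which lives begin at the constant rate $b$. Before a $+$ round its strategy density is $(b/2)\sum_jS_j((-1)^jx)$. Writing $Q(x)$ for the probability that $\ell$ is odd, we get

$$e_{t+1}m_t=g\equiv\frac b2\int_0^1x\,[Q(x)-Q(-x)]\,dx.$$

We show that $g>0$. Take $0<x<1$. In a pair of rounds, two wins and two losses each have probability $\theta$, for $x$ and for $-x$ alike. The order "win, lose" has probability $q^2$ for $x$ and $p^2$ for $-x$. We can thus couple the two agents so that their accounts agree at even times, while that of $-x$ is never lower. Hence $S_j(-x)\ge S_j(x)$. If the life of $x$ ends at an even time, so does that of $-x$, and therefore $Q(x)\ge Q(-x)$.

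The inequality is strict. With positive probability both agents play "win, lose" until the account is below $d+1$. Then $x$ plays "lose, win" and mutates at an odd time, while $-x$ continues as before and mutates at an even time.

The driven evolution does not increase total variation. So (7) holds with $\gamma_t=g/2$ near $\mu^*$. Odd lifetimes have positive probability, so in the long run half of the lives begin before each sign. The law of large numbers then gives (18).

For $G=0$ a life contains $D$ losses, and optional stopping gives $L=2D-xQ$. If one loss occurs in a round of sign $\chi$, the mean sign of the next one is $x+\rho(\chi-x)$, with $\rho=-\theta/(1-\theta)$. Iterating $D$ times gives $Q(x)-Q(-x)=x(1-\rho^D)$, and hence (19).

For $d=0$, let $L_z$ be the mean remaining life from an account $z$ before a $+$ round. Let $Q_z$ be the probability that it is odd, and let $h_z\le1$ be the mean final deficit. Optional stopping gives

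$$(1-G)L_z/2=z+h_z-(1+G)\,xQ_z/2.\tag{20}$$

A life survives two rounds only by winning both, so

$$L(x)+L(-x)=3+\theta\,[L_{2G}(x)+L_{2G}(-x)].$$

Fix $|x|<1$ and let $G\uparrow1$. With probability tending to one, the remaining life ends when losses first exceed wins by two. This happens at an even time and with a vanishing deficit. The right side of (20) therefore tends to 2, and it stays bounded. This gives $P\to6p(1-p)$.

Finally, let $d=0$ and $G<1/3$. A life must win its first four rounds, so $S_1,\dots,S_4$ equal $q,\ \theta,\ \theta q,\ \theta^2$. Equation (20) gives $L_{4G}<9$. Let $b_t$ be the probability that a life begins at time $t$, with $b_0=1$. From the standard start,

$$e_{t+1}m_t=\sum_{j=1}^t(-1)^{j+1}r_j\,b_{t-j},\qquad r_j=\frac12\int_0^1x\,[S_j(-x)-S_j(x)]\,dx\ge0.$$

Here $r_1=1/6$ and $r_2=r_4=0$. Since $S_j$ decreases with $j$, its sum over even $j\ge6$ is at most $4\theta^2$. The even $r_j$ thus add up to at most $1/48$.

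Lives of age at least four carry a mass of at most $9\int_0^1\theta^2dp=0.3$. Each younger cohort loses at least half of its members in the next round, so $b_t\ge0.35$. Hence, for all $t\ge1$,

$$e_{t+1}m_t\ge\frac{0.35}{6}-\frac1{48}>\frac1{30}.$$

Run the systems driven by $e_t$ and by $-e_t$ with the same random numbers as the game. The first round selects one of them, and the argument following (7) completes the proof.

In summary, we have obtained three results. *(i)* For $G=1$ and all $d$ and $R$, the game has a stable self-segregated state with the exact distribution (5), which becomes the arcsine law for small mutations. *(ii)* For every $G<1$ with uniform redraws it has a stable alternating state, with the distribution (18). *(iii)* In both states the probabilistic formulation of [3] agrees with the game, agent by agent, with probability tending to one. Whether the standard start reaches the first state, and which law replaces (5) for $t\gg N$, are questions not settled here.

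---

[1] D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997).

[2] N. F. Johnson, P. M. Hui, R. Jonson and T. S. Lo, Phys. Rev. Lett. **82**, 3360 (1999).

[3] E. Burgos and H. Ceva, Physica A **284**, 489 (2000); cond-mat/0003179.

[4] T. S. Lo, P. M. Hui and N. F. Johnson, Phys. Rev. E **62**, 4393 (2000).

[5] S. Hod and E. Nakar, Phys. Rev. Lett. **88**, 238702 (2002); E. Nakar and S. Hod, cond-mat/0206056.

[6] E. Burgos, H. Ceva and R. P. J. Perazzo, cond-mat/0301518; S. Hod and E. Nakar, cond-mat/0302099.

[7] S. Hod, cond-mat/0212055.

[8] K. Chen, B.-H. Wang and B. Yuan, cond-mat/0305673.

[9] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963). A sum of $N$ independent variables in $[-1,1]$, each with mean at least $\gamma>0$, is nonpositive with probability at most $e^{-N\gamma^2/2}$.

[10] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, Sec. XIII.5. If $\alpha^{-1/2}(1-\langle e^{-\alpha\ell}\rangle)\to c$ as $\alpha\downarrow0$, then $\sqrt n\operatorname{Prob}(\ell>n)\to c/\sqrt\pi$.

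[11] E. Nummelin, Z. Wahrsch. Verw. Gebiete **43**, 309 (1978); K. B. Athreya and P. Ney, Trans. Am. Math. Soc. **245**, 493 (1978).

[12] Let $g_n=O(n^{-1/2})$. If $f_n=O(n^{-3/2})$, then $(f*g)_n=O(n^{-1/2})$. If also $\sqrt n\,g_n\to g$, then $\sqrt n\,(f*g)_n\to g\sum_nf_n$. Both statements follow by splitting the convolution at $n/2$. If instead $\sqrt n\,f_n\to f$ and $\sqrt n\,g_n\to g$, a Riemann sum gives $(f*g)_n\to\pi fg$. We apply these rules on residue classes modulo 4; in the last rule each class contributes $\pi/4$.

[13] R. A. Doney, Probab. Theory Relat. Fields **107**, 451 (1997); see also F. Caravenna and R. Doney, arXiv:1612.07635. Suppose independent, identically distributed, aperiodic positive integer steps $X$ satisfy $\operatorname{Prob}(X>n)\sim cn^{-1/2}$ with $c>0$, and $\operatorname{Prob}(X=n)=O(n^{-3/2})$. Then the probability that $n$ is one of their partial sums is asymptotic to $1/(\pi c\sqrt n)$.
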